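\documentclass[11pt]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,enumerate}
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{question}{Question}
\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\PP{\mathbb P}\def\EE{\mathbb E}
\def\O{\mathcal O}\def\X{\mathcal X}\def\L{\mathcal L}\def\T{\mathcal T}
\DeclareMathOperator{\Spec}{Spec}\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\ord}{ord}

\title{On smooth limits of hypersurfaces of prime degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

This paper concerns a question that Mori raised in \cite[p.~642]{mori}. We call a complex variety $X$ a \emph{smooth specialization of a hypersurface of degree $d$} if it is the special fibre of a smooth projective morphism $\X\to\Spec\CC[[t]]$ whose geometric generic fibre is such a hypersurface. This includes limits in smooth projective families over complex curves.

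\begin{question}
Is every smooth specialization of a hypersurface of prime degree $d$ and dimension $n\geq 3$ a hypersurface?
\end{question}

Neither hypothesis can be dropped. Mori gave counterexamples in all composite degrees. For prime degree, there are counterexamples among curves \cite{griffin,DS} and among surfaces \cite{horikawa}.

The answer is positive for $d=2$ by Brieskorn \cite{brieskorn} and for $d=3$ by Fujita \cite{fujita}. Ottem and Schreieder \cite{OS} proved it for $d=5$ and for $(n,d)=(3,7)$, and for threefolds their results hold in any characteristic. The general question is recorded as open in \cite{DLT}. We prove the following.

\begin{maintheorem}\label{thm:main}
Let $X$ be a smooth specialization of a hypersurface of prime degree $d$ and dimension $n\geq 3$. Assume that one of the following holds:
\begin{enumerate}[(a)]
\item $d\leq n+3$;
\item $n$ is odd and $d\leq 17$.
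\end{enumerate}
Then $X$ is isomorphic to a hypersurface of degree $d$ in $\PP^{n+1}$.
\end{maintheorem}

Item (a) answers Mori's question for all Fano and all Calabi--Yau hypersurfaces. Together, (a) and (b) settle septics in every dimension. Item (b) also settles threefolds of degree $11$, $13$ and $17$. We do not answer the question in full, and Section \ref{sec:last} explains where the method stops.

Let $L$ be the limit of the hyperplane bundle and let $\phi$ be the rational map given by $|L|$. Theorem \ref{thm:main} rests on two results about $\phi$. The first holds in every degree.

\begin{maintheorem}\label{thm:image}
Let $X$ be a smooth specialization of a hypersurface of degree $d\geq2$ and dimension $n\geq3$. Then the image of $\phi$ has dimension at least $n-1$. If $n$ is odd, then $\phi$ is generically finite.
\end{maintheorem}

\begin{maintheorem}\label{thm:finite}
Assume in addition that $d$ is prime, that $\phi$ is generically finite, and that $X$ is not a hypersurface of degree $d$. Then $\deg\phi\geq3$ and $d\geq19$.
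\end{maintheorem}

As in \cite{OS}, we study $\phi$, its base locus and the numbers $L^{n-i}M^i$, where $M$ is the movable part of $L$, and we use the irreducibility of the members of $|L|$. In place of the case-by-case classification of images in \cite{OS}, we degenerate $\PP^{n+1}$ along with $X$ and study the limits of the vector fields $\partial/\partial x_i$.

The relevance of degenerations of projective space with isolated singularities was pointed out by DeVleming and Stapleton \cite{DS}. Our construction of one is in the spirit of Pinkham's deformations of negative weight \cite{pinkham}. Section \ref{sec:der} also borrows from MacLane's description of valuations on polynomial rings \cite{maclane} and from the approximate roots of Abhyankar and Moh \cite{AM}.

\section{Set-up and the dimension of the image}

\subsection{Notation}
Throughout, $n\geq3$, $d\geq2$ and $k=\lceil n/2\rceil$. Put $O=\CC[[t]]$, $K=\CC((t))$ and $P=K[x_0,\dots,x_{n+1}]$. After a finite base change, the generic fibre of $\X$ is defined by some $F\in P_d$. Let $\L$ be the extension of $\O(1)$ to $\X$, and put
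$$L=\L|_X,\qquad R=\bigoplus_{q}H^0(X,L^q).$$

By smooth base change and the Lefschetz hyperplane theorem,
\begin{equation}\label{eq:lef}
H^{2i}(X,\ZZ)=\ZZ\, c_1(L)^i\qquad\text{for }2i<n .
\end{equation}
Moreover $H^i(X,\O_X)=0$ for $0<i<n$. Hence $\Pic X=\ZZ L$, with $L$ ample, $L^n=d$ and $K_X=(d-n-2)L$. Kodaira vanishing gives
\begin{equation}\label{eq:kod}
H^i(X,L^q)=0\qquad\text{for }0<i<n,\ \text{ if }q\leq0\text{ or }q\geq d-n-2.
\end{equation}
By semicontinuity and base change,
\begin{equation}\label{eq:semi}
\dim R_q\geq\dim_K(P/F)_q,\quad\text{with equality if }H^1(X,L^q)=0 .
\end{equation}
We write $G$ for the closure of the image of $\phi$, and $a=\deg G$. As $\dim R_1\geq n+2$, we have $a\geq2$.

We use two standard facts. Let $Z$ be a projective variety with a generically finite morphism to a product of two projective varieties, and let $H_1,H_2$ be pullbacks of ample classes from the factors. The numbers $H_1^\alpha H_2^\beta$ with $\alpha+\beta=\dim Z$ form a log-concave sequence \cite[\S1.6]{laz}. Such a number is positive exactly when $\alpha$ and $\beta$ are at most the dimensions of the respective images of $Z$.

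\subsection{Linear sections}

\begin{lemma}\label{lem:regular}
The common zero locus of $i\leq k$ linearly independent elements of $R_1$ has codimension $i$. In particular, the base locus of $L$ has codimension at least $k$.
\end{lemma}

\begin{proof}
Suppose that $i<k$ independent sections cut out a subscheme $Z$ of codimension $i$. Its class is $c_1(L)^i$, and by \eqref{eq:lef} each component has a positive integer multiple of this class. So $Z$ is irreducible and generically reduced. Being a complete intersection, it is integral. By the Koszul complex and \eqref{eq:kod}, every section of $L$ vanishing on $Z$ is a combination of the given ones. The lemma follows by induction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:image}}
We must show that $m=\dim G$ is at least $2k-1$. If not, write $m=i+i'$ with $0\leq i,i'<k$. Choose a finite linear projection $G\to\PP^m$. Let $U\subset\PP^m$ be a dense open set over which this projection is \'etale, and such that $\phi$ is smooth and surjective from the open set $X_U\subset X$ lying over $U$. Here the base locus is omitted from $X_U$.

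Let $Z\subset X\times X$ be the closure of $X_U\times_UX_U$. It has pure codimension $m$, and each component dominates both factors. Since $a\geq2$, there are at least two components. By \eqref{eq:lef}, the K\"unneth component of each of them in $H^{2i}\otimes H^{2i'}$ is an integer multiple of $c_1(L)^i\times c_1(L)^{i'}$. This integer is positive, by the second fact recalled above.

Let $V,V'\subset X$ be general complete intersections of very ample multiples of $L$, of dimensions $i$ and $i'$. We have shown that
$$Z\cdot(V\times V')\geq2\deg V\deg V',$$
where degrees are taken with respect to $L$. By Bertini's theorem, this intersection is transverse and lies in $X_U\times X_U$.

On the other hand, $V$ and $V'$ avoid the base locus by Lemma \ref{lem:regular}, so they map to $\PP^m$ by morphisms. The points just counted are isolated points of $V\times_{\PP^m}V'$. By the refined B\'ezout theorem \cite[\S12.2--12.3]{fulton}, there are at most $\deg V\deg V'$ of them. This is a contradiction. \qed

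\section{Degenerating the ambient space}

Let $\T$ be the vector bundle on $\X$ of $O$-linear derivations of degree zero of $\bigoplus_{q\in\ZZ}\L^q$. It is an extension of $T_{\X/O}$ by $\O_\X$. Wahl \cite{wahl} proved that a smooth projective variety of dimension at least two with $H^0(T\otimes N^{-1})\neq0$, for some ample line bundle $N$, is a projective space. Hence
\begin{equation}\label{eq:wahl}
H^0(X,\T\otimes L^{-q})=0\qquad\text{for }q\geq1.
\end{equation}

\begin{proposition}\label{prop:S}
There are a finitely generated graded $\CC$-algebra $S=\bigoplus_{q\geq0}S_q$ of dimension $n+2$ and an element $w\in S_d$ with the following properties.
\begin{enumerate}[(i)]
\item $S/wS$ is a graded subring of finite codimension in $R$, and $S_q=R_q$ for $q<d$.
\item $S$ is factorial, and its canonical module is generated by a form $\omega$ of degree $n+2$.
\item The derivations of $S$ of degree $-1$ form a space of dimension at least $n+2$.
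\item $S$ is not a polynomial ring $A[w]$ over a graded subring $A$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a formal neighbourhood.}
The homogeneous localizations of the rings $P/F^{b+1}$ define a formal graded deformation of $\bigoplus_q\L_K^q$ with parameter $F$. Fix a finite affine cover of $\X$. By smoothness the deformation is trivial on each open set, so it is given by gluing automorphisms
$$\exp\Big(\sum_{b\geq1}F^b\xi_b\Big).$$
Here $\xi_b$ is a \v Cech $1$-cochain of $\T\otimes\L^{-bd}$ on the generic fibre. By changing the trivializations, we may alter $\xi_b$ by any coboundary while keeping $\xi_1,\dots,\xi_{b-1}$. The class of $\xi_1$ is nonzero, because it is the class of the nonsplit extension
$$0\to\T_K\to\L_K^{\oplus (n+2)}\to\L_K^d\to0 .$$

We claim that, after a finite base change, we can choose $\tau$ and the trivializations so that all $t^{b\tau}\xi_b$ are regular on $\X$, and so that the resulting deformation with parameter $w=t^{-\tau}F$ is nontrivial modulo $t$.

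Start with an integer $\tau$ so small that $t^\tau\xi_1$ is not regular up to a coboundary. Suppose that $t^{i\tau}\xi_i$ is regular for $i<b$. If $t^{b\tau}\xi_b$ is regular up to a coboundary, adjust it and keep $\tau$. Otherwise, let $\epsilon\geq1$ be the least integer such that $t^{b\tau+\epsilon}\xi_b$ is regular up to a coboundary. Adjust it, replace $\tau$ by $\tau+\epsilon/b$, and take $t^{1/b}$ as the new uniformizer. The cochains of order less than $b$ now vanish on $X$. The cochain of order $b$ restricts to a cocycle on $X$, which is not a coboundary by the minimality of $\epsilon$. In view of \eqref{eq:wahl}, the restricted deformation is nontrivial.

The second alternative occurs for $b=1$, but not for large $b$. Indeed, as $n\geq3$, the groups $H^1$ and $H^2$ of $\T\otimes\L^{-bd}$ vanish for large $b$. Then the deformation over $O$ extends to order $b$, and the extension is unique on the generic fibre. This proves the claim.

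\emph{Step 2: the ring $S$.}
Reduction modulo $t$ gives a sheaf $\mathscr S=\bigoplus_q\mathscr S_q$ of graded $\CC[w]$-algebras on $X$. The $w$-adic filtration of $\mathscr S_q$ is complete, with quotients $L^{q-bd}$ for $b\geq0$. Thus $H^0(\mathscr S_q)$ and $H^1(\mathscr S_q)$ can be computed modulo a large power of $w$, and they vanish for $q<0$. Put
$$S=\bigoplus_qH^0(\mathscr S_q),\qquad N=\bigoplus_qH^1(\mathscr S_q).$$
There is an exact sequence
$$0\to S/wS\to R\to N(-d)\xrightarrow{\,w\,}N\to\bigoplus_qH^1(X,L^q).$$
The last term has finite dimension. Hence $N$ is finitely generated over $\CC[w]$, and its $w$-torsion has finite dimension. This gives (i).

It follows that $S$ is a finitely generated domain of dimension $n+2$, and that $\mathscr S$ is its completion along $\{w=0\}$ away from the vertex. So (iv) follows from Step 1. Moreover, $\Spec S$ is smooth along $\{w=0\}$ away from the vertex. An element of the normalization of $S$ therefore defines a section of $\mathscr S$, and so $S$ is normal.

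\emph{Step 3: factoriality.}
The variety $Y=\Proj S$ is smooth along the ample Cartier divisor $X=\{w=0\}$. Let $\mathfrak p\subset S$ be a homogeneous prime of height one. Since $\Pic X=\ZZ L$, the reflexive sheaf $\mathcal F$ attached to a suitable twist of $\mathfrak p$ restricts to $\O_X$.

We have $H^1(Y,\mathcal F(-bX))=0$ for large $b$ by the lemma of Enriques--Severi--Zariski. Descending induction with \eqref{eq:kod} gives the same for $b=1$. So the section $1$ of $\O_X$ lifts to an element of $\mathfrak p$ that generates $\mathcal F$ near $X$. Every divisor of $Y$ meets $X$, so this element generates $\mathfrak p$. Thus $S$ is factorial. The degree of $\omega$ is given by adjunction.

\emph{Step 4: derivations.}
Consider the sheaf of continuous $O$-linear derivations of degree $-1$ of the deformation in Step 1. On the generic fibre it has the $n+2$ independent sections $\partial/\partial x_i$. Its $w$-adic quotients are extensions of $\L^{d-1-bd}$ by $\T\otimes\L^{-1-bd}$, which have no $H^0$ or $H^1$ for large $b$. So on both fibres its sections can be computed modulo a fixed power of $w$. Semicontinuity gives (iii).
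\end{proof}

\section{The case when $\phi$ is generically finite}\label{sec:der}

In this section we prove Theorem \ref{thm:finite}. We assume that $d$ is prime, that $\phi$ is generically finite, and that $X$ is not a hypersurface of degree $d$.

\subsection{A derivation of negative degree}

\begin{lemma}
The ring $\CC[S_1]$ has transcendence degree $n+1$. The derivations of $S$ that kill $S_1$ form a free module of rank one, whose generator $\partial$ has degree $-e\leq-2$.
\end{lemma}

\begin{proof}
The transcendence degree is at least $n+1$, because $\phi$ is generically finite. Suppose that $S_1$ contains $n+2$ algebraically independent elements, generating a polynomial ring $S'$. By \eqref{eq:semi} and Proposition \ref{prop:S}(i), the Hilbert function of $S/S'$ is bounded. So each element of $S$ is a rational function on $\Spec S'$ that is regular in codimension one. Hence $S=S'$ and $X$ is a hypersurface of degree $d$, contrary to our assumption.

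The derivations killing $S_1$ therefore form a reflexive module of rank one, which is free because $S$ is factorial. A derivation of degree $-1$ restricts to a constant vector field on $\Spec\CC[S_1]$. This is a nonlinear variety of dimension $n+1$, so its constant vector fields span a space of dimension at most $n$. By Proposition \ref{prop:S}(iii), at least two independent derivations of degree $-1$ kill $S_1$. Thus $\dim S_{e-1}\geq2$, and so $e\geq2$.
\end{proof}

The derivation $\partial$ is locally nilpotent, and it is not divisible by any prime of $S$. Put $A=\ker\partial$, and let $Q$ be the fraction field of $A$. We use the basic facts in \cite[Ch.~1]{freud}. Every factor in $S$ of a nonzero element of $A$ lies in $A$. Thus $A$ is factorial and its primes remain prime in $S$. Moreover $S\otimes_AQ=Q[T]$, with $\partial=d/dT$.

Let $j$ be the degree of $w$ in $T$. By \eqref{eq:wahl}, $\partial$ cannot induce a derivation of $S/wS$, so $j\geq1$. The leading coefficient of $w$ is
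$$h=\partial^jw/j!\in A_{d-je}.$$
We choose $T=\partial^{j-1}w/(j!\,h)$, so that $T$ is homogeneous of degree $e$ and the roots of $w$ sum to zero.

Since $w$ is prime, $Q[T]/(w)$ is the fraction field of $R$. As $S_1\subset A$, it follows that $\Spec\CC[S_1]$ is the cone $\widehat G$ over $G$, and that
\begin{equation}\label{eq:j}
\deg\phi\geq j .
\end{equation}
If $h$ were constant, then $d=je$ would force $j=1$ and $S=A[w]$, against Proposition \ref{prop:S}(iv). Hence $d>je\geq2$. In particular, $d$ is odd.

\begin{lemma}\label{lem:e}
We have $e\geq3$.
\end{lemma}

\begin{proof}
Suppose that $e=2$. We first note that $S_2\subset A$. Otherwise $S=A[y]$ with $\deg y=2$. Then $w$ and all elements of odd degree vanish on the line $A_+=0$, which contradicts Proposition \ref{prop:S}(i).

Let $B$ be a smooth projective model of the degree zero part of $Q$ on which $S_1$ defines a morphism $B\to G$. Let $M$ be the pullback of $\O_G(1)$. For $q\geq1$, a section of $K_B+qM$ is a regular $(n+1)$-form of degree $q$ on the total space of $M^{-1}$. This total space is proper over $\widehat G$, so the form pulls back to a form on $\Spec S$ that is regular in codimension one.

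The pullback is killed by contraction with $\partial$. It is therefore a multiple of $\iota_\partial\omega$, which has degree $n$ and does not vanish along any divisor. We obtain injections
$$H^0(B,K_B+qM)\hookrightarrow S_{q-n}.$$
By Kawamata--Viehweg vanishing, the polynomial $p(q)=\chi(K_B+qM)$ vanishes at $1,\dots,n-1$ and satisfies $p(n)\leq1$. We also have $\chi(\O_B)=1$, because $X$ dominates $B$ and $H^0(K_B)=0$. Taking the $n$-th difference of $p$ gives
$$M^n=p(n)+(-1)^np(0)=p(n)+1\leq2.$$
Hence $G$ is a quadric in $\PP^{n+1}$ and $B\to G$ is birational.

The nonzero elements of $S_1$ are prime, so this quadric has rank at least $5$. Thus $\widehat G$ is factorial and terminal. The generator $\eta$ of its canonical module has degree $n$, so it pulls back to a nonzero scalar multiple of $\iota_\partial\omega$.

By \eqref{eq:semi}, there is an element $y\in S_2\setminus\CC[S_1]$. It lies in $Q$, so $y=f/f'$ with $f,f'\in\CC[S_1]$ coprime and $f'$ nonconstant. A prime factor $\sigma\in S$ of $f'$ also divides $f$. The divisor $\{\sigma=0\}$ therefore maps to a subset of codimension at least two in $\widehat G$. As $\widehat G$ is terminal, the pullback of $\eta$ vanishes along this divisor, a contradiction.
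\end{proof}

\subsection{The roots of $w$}
Fix a prime $\sigma\in A$. Write $|\cdot|_\sigma$ for the $\sigma$-adic absolute value on $Q(T)$, and choose an extension $|\cdot|$ to $\overline Q$ of its restriction to $Q$. For $\theta\in\overline Q$ and $r\geq0$, put
$$|f|_{\theta,r}=\max_i|(\partial^if)(\theta)|\,r^i,\qquad N(\theta,r)=\max_f|f|_{\theta,r}^{1/\deg f},$$
where the second maximum is over homogeneous $f\in S_+$. The first expression is the supremum of $|f|$ on the disc of radius $r$ about $\theta$, and it is multiplicative. The second maximum is attained on a set of generators. Let
$$\EE=\{\theta\in\overline Q:\ N(\theta,0)\leq1\}.$$

For all large $q$, the ring $S$ is finite over $\CC[S_q,w]$. Consequently,
\begin{equation}\label{eq:cartier}
|w|_{\theta,r}<N(\theta,r)^d\quad\Longrightarrow\quad N(\theta,r)^q=\max_{f\in S_q}|f|_{\theta,r}\ \text{ for all large }q.
\end{equation}
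Applying this to consecutive values of $q$ is how we use that $L$ is a line bundle on $X$.

\begin{lemma}\label{lem:E}
The set $\EE$ is nonempty. For $\theta_0\in\EE$ we have $|\cdot|_{\theta_0,1}=|\cdot|_\sigma$, and
$$N(\theta_0,r)=|w|_{\theta_0,r}^{1/d}\qquad\text{for all }r\geq1.$$
\end{lemma}

\begin{proof}
The algebra $S\otimes_AA_{(\sigma)}$ is faithfully flat and of finite type over the discrete valuation ring $A_{(\sigma)}$. So it has a point with values in the valuation ring of $\overline Q$, and $\EE\neq\emptyset$.

Let $\theta_0\in\EE$. Then $|f|_{\theta_0,1}\leq1$ for all $f\in S$. Suppose that $\sigma\nmid f$, and let $i$ be maximal with $\sigma\nmid\partial^if$. The domain $A/\sigma$ has transcendence degree $n$, since a nontrivial restriction of a divisorial valuation is divisorial. The derivation $\partial$ is nonzero on $S/\sigma$, so its kernel there is algebraic over $A/\sigma$. Hence the class of $\partial^if$ divides a nonzero element of $A/\sigma$, and $|(\partial^if)(\theta_0)|=1$. This proves the first equality.

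The two sides of the second equality equal $1$ at $r=1$, and the left side is always at least the right side. Their logarithms are nondecreasing piecewise linear functions of $\log r$. Where they differ, \eqref{eq:cartier} shows that the slope of $\log N$ lies in $\frac1q\ZZ\cap\frac1{q+1}\ZZ=\ZZ$. This slope is at most $1/e<1$, because $\deg_Tf\leq(\deg f)/e$ for homogeneous $f$. So it is zero. The difference of the two logarithms is thus nonincreasing wherever it is positive, and it vanishes identically.
\end{proof}

Let $\theta_1,\dots,\theta_j$ be the roots of $w$, and write $\rho(\theta,\theta')=\max(1,|\theta-\theta'|)$. For $\theta_0\in\EE$ and $r\geq1$, Lemma \ref{lem:E} gives
\begin{equation}\label{eq:prod}
|h|\prod_\alpha\max(r,|\theta_0-\theta_\alpha|)=|w|_{\theta_0,r}=\max_i|\partial^iw|_\sigma\,r^i .
\end{equation}
This equals $1$ at $r=1$. It also shows that the multiset $\{\rho(\theta_0,\theta_\alpha)\}_\alpha$ does not depend on $\theta_0\in\EE$.

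\begin{lemma}\label{lem:roots}
If some root of $w$ is not in $\EE$, then $d\leq(j-1)(d-je)$. This cannot happen if $j\leq2$ or if $d\leq17$.
\end{lemma}

\begin{proof}
Let $\theta\notin\EE$ be a root, and let $\nu$ be the ramification index of $Q(\theta)/Q$. By \eqref{eq:cartier}, the number $N(\theta,0)>1$ lies in the value group of $Q(\theta)$. Hence
$$N(\theta,0)\geq|\sigma|^{-1/\nu}.$$

Choose $\theta_0\in\EE$ closest to $\theta$, which is possible by \eqref{eq:prod}, and put $r=|\theta-\theta_0|>1$. The decomposition group preserves $\EE$, and the orbit of $\theta$ has at least $\nu$ elements. So at least $\nu$ roots have distance at least $r$ from $\theta_0$. Now \eqref{eq:prod} yields
$$r^\nu\leq|h|^{-1},\qquad |w|_{\theta_0,r}\leq r^{j-\nu}.$$
By Lemma \ref{lem:E},
$$|\sigma|^{-1/\nu}\leq N(\theta,0)\leq N(\theta_0,r)\leq r^{(j-\nu)/d}\leq|h|^{-(j-\nu)/(\nu d)}.$$
Therefore $d\leq(j-\nu)\ord_\sigma h\leq(j-1)(d-je)$.

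This is impossible for $j\leq2$. For $j\geq3$ it gives $d\geq e\,j(j-1)/(j-2)\geq6e$, and $6e\geq18$ by Lemma \ref{lem:e}.
\end{proof}

\subsection{Freeness}

\begin{lemma}\label{lem:free}
Assume that $j\leq2$ or $d\leq17$. Then $2\leq j\leq5$, and $R$ is a free $A$-module with a homogeneous basis of the form
$$1,z,\dots,z^{j-1}\quad(j\neq4),\qquad 1,\ z,\ z',\ zz'\quad(j=4).$$
Here $\deg z>e$, and the last basis element has degree $d-e$.
\end{lemma}

\begin{proof}
We have $j\leq5$ because $je<d$ and $e\geq3$. By Lemma \ref{lem:roots}, for every prime $\sigma\in A$ all roots lie in $\EE$. If $j=1$, then \eqref{eq:prod} shows that $h$ has no prime factor, which we have excluded. So $j\geq2$.

Fix $\sigma$. For $f\in Q[T]$ of degree $i$, with leading coefficient $c$ and roots $\gamma$, we have
\begin{equation}\label{eq:f}
|f|_\sigma=|c|\prod_\gamma\rho(\theta_\alpha,\gamma)\qquad\text{for every }\alpha .
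\end{equation}
For $r>1$, the relation $\rho<r$ is an equivalence relation on the roots of $w$. By \eqref{eq:prod}, its classes have equal size.

Suppose that $j$ is prime. Then $\rho(\theta_\alpha,\theta_\beta)$ has the same value $r$ for all $\alpha\neq\beta$, and $|h|^{-1}=r^{j-1}$. For some $\alpha$, at most $\lfloor i/j\rfloor$ roots of $f$ satisfy $\rho(\theta_\alpha,\gamma)<r$. So \eqref{eq:f} gives
$$|f|_\sigma\geq|c|\,r^{\,i-\lfloor i/j\rfloor}.$$
Equality holds for $f=w$. It also holds for $f=T$, because the roots of $w$ sum to zero. Hence it holds for all $T^iw^l$ with $i<j$.

Suppose that $j=4$. We can number the roots so that $\rho$ equals $r'$ on the pairs $\{\theta_1,\theta_2\}$ and $\{\theta_3,\theta_4\}$, and equals $r\geq r'$ between these pairs. Then $|h|^{-1}=r^2r'$. Choosing first a pair and then one of its members, as above, we get
$$|f|_\sigma\geq|c|\,r^{\,i-\lfloor i/2\rfloor}\,(r')^{\lfloor i/2\rfloor-\lfloor i/4\rfloor}.$$
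(If $r=r'$, choose directly among the four roots.) Write $w/h=T^4+c_2T^2+\cdots$ and put $U=T^2+c_2/2$. With $u=(\theta_1+\theta_2)/2$,
$$U=(T-u)(T+u)-\tfrac18(\theta_1-\theta_2)^2-\tfrac18(\theta_3-\theta_4)^2,$$
so $|U|_\sigma\leq rr'$. Thus equality holds for $T$, $U$ and $w$, and hence for all $T^iU^{i'}w^l$ with $i,i'\leq1$.

In both cases $r=1$ exactly when $\sigma\nmid h$. Since $A$ is factorial, we can choose homogeneous multiples $z$ of $T$ and $z'$ of $U$ by elements of $A$, with absolute value $1$ for every $\sigma$. We have $\deg z>e$ because $h$ is nonconstant. Now
$$S=\{f\in Q[T]:\ |f|_\sigma\leq1\text{ for all }\sigma\}.$$
The inequalities above show that the leading coefficient of any $f\in S$ is divisible by that of the monomial of the same $T$-degree in $z,w$ (or $z,z',w$). So these monomials form an $A$-basis of $S$. The one of $T$-degree $j-1$ has leading coefficient $h$ up to a scalar, and hence degree $d-e$.

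Finally, $S/wS$ is free of finite rank over the normal ring $A$ of dimension $n+1$, and it has finite codimension in $R$. Hence $S/wS=R$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}
By \eqref{eq:j}, it suffices to derive a contradiction when $j\leq2$ or $d\leq17$. Lemma \ref{lem:free} applies, and in particular $A$ is finitely generated.

Write $H^i(q)$ for the cohomology of $\O(q)$ on $\Proj A$. This group is a direct summand of both $H^i(X,L^q)$ and $H^i(X,L^{q+d-e})$. By \eqref{eq:kod},
\begin{equation}\label{eq:vanB}
H^i(q)=0\qquad\text{for }0<i<n,\ \text{ if }q\leq0\text{ or }q\geq e-n-2 .
\end{equation}

For all large $q$, the norms of the elements of $R_q$ lie in $A_{jq}$ and have no common zero on $\Proj A$. So every pole of the Hilbert series $H_A(u)$ is a $j$-th root of unity.

\emph{Case $j\geq3$.} Here $d\leq17$, so $e\leq5$ and \eqref{eq:vanB} holds for all $q$. By freeness, $H^1(X,L^q)=0$ for all $q$. Then \eqref{eq:semi} gives
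$$H_R(u)=\frac{1-u^d}{(1-u)^{n+2}}.$$
Let $\ell$ be the prime dividing $j$, and let $\zeta$ be a root of unity of order $\ell\deg z$. This order is composite and larger than $j$. By Lemma \ref{lem:free}, the polynomial $H_R/H_A$ vanishes at $\zeta$. As $\zeta$ is not a pole of $H_A$, we get $H_R(\zeta)=0$. But the zeros of $H_R$ have prime order $d$, a contradiction.

\emph{Case $j=2$.} Here $R=A\oplus Az$ with $\deg z=d-e>e$. The series $H_A=H_R/(1+u^{d-e})$ has at most a simple pole at $-1$. Hence the function
$$\psi(q)=\chi(\Proj A,\O(q))-\binom{q+n+1}{n+1}+\binom{q-e+n+1}{n+1}$$
on $\ZZ$ is the sum of a polynomial of degree at most $n$ and a multiple of $(-1)^q$. The binomial coefficients are read as polynomials in $q$.

Let $e-n-2\leq q\leq e$. Then \eqref{eq:vanB} applies to $q$ and to $q-\deg z<0$. So $H^1(X,L^q)=0$, and
$$\dim A_q=\dim R_q=\binom{q+n+1}{n+1}.$$
Serre duality on $X$ shows that $H^n(q)$ vanishes for $q>e-n-2$ and has dimension one for $q=e-n-2$. It follows that $\psi$ vanishes at the $n+2$ consecutive integers $e-n-2,\dots,e-1$, while $\psi(e)=1$.

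Taking the $(n+1)$-th difference over the first $n+2$ values shows that the coefficient of $(-1)^q$ is zero. The polynomial part then vanishes as well. This contradicts $\psi(e)=1$. \qed

\section{The range $d\leq n+3$}\label{sec:fano}

Assume that $d\leq n+3$ is prime and that $X$ is not a hypersurface of degree $d$. By \eqref{eq:kod} and \eqref{eq:semi}, the ring $R$ is Cohen--Macaulay and has the Hilbert function of $P/F$. In particular $G\subset\PP^{n+1}$, and we let $x_0,\dots,x_{n+1}$ denote a basis of $R_1$. Put $\varrho=n-k+1$.

\subsection{Linear spaces in $G$}

\begin{lemma}\label{lem:linear}
The variety $G$ contains no linear space of dimension $\varrho$ and lies on no quadric of rank at most $4$. At every base point of $L$, the differentials $dx_i$ span a space of dimension at most $\varrho$.
\end{lemma}

\begin{proof}
Let $g$ be a nonzero form of least degree vanishing on $G$. Comparing dimensions, we see that $\CC[x]_q=R_q$ for $q<\deg g$.

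We claim that $g$ is not in the ideal of $k$ independent linear forms $\ell_1,\dots,\ell_k$. These form a regular sequence in $R$ by Lemma \ref{lem:regular}. If $g=\sum\ell_if_i$, then in $R$ we have $f_i=\sum_l m_{il}\ell_l$ for a skew-symmetric matrix $(m_{il})$. These identities have degree less than $\deg g$, so they hold in $\CC[x]$. This gives $g=0$ and proves the claim.

The first two assertions follow, since $k\geq2$. For the third, trivialize $L$ near a base point and take the terms of order $\deg g$ in the identity $g(x)=0$. They show that $g$ vanishes on the image of $dx$, so the claim bounds the dimension of this image.
\end{proof}

\subsection{Bounds on intersection numbers}
Let $\pi\colon\widetilde X\to X$ be a log resolution of the base ideal, and let $\psi\colon\widetilde X\to G$ be the induced morphism. Writing $L$ also for its pullback, we have
$$L=M+\sum_Em_EE,\qquad M=\psi^*\O_G(1).$$
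Put
$$\lambda_l(E)=L^{n-1-l}M^lE,\qquad s_i=L^{n-i+1}M^{i-1}-L^{n-i}M^i=\sum_Em_E\lambda_{i-1}(E).$$
Then $s_i\geq0$ and $\sum_{i=1}^ns_i=d-M^n$.

\begin{lemma}\label{lem:segre}
Suppose that the base locus is nonempty, of codimension $c$. Then $d-M^n\geq2k-2$. If $c<n$, then also $d-M^n\geq2k-4+s_n$.
\end{lemma}

\begin{proof}
We have $s_i=0$ for $i<c$. The number $s_c$ is the sum, over the components of the base locus of codimension $c$, of the degree times the Samuel multiplicity of the base ideal. So $s_c\geq1$. If $c>\varrho$, the last assertion of Lemma \ref{lem:linear} gives
$$s_c\geq2^{c-\varrho}\geq2(c-\varrho).$$
The numbers $L^{n-i}M^i$ are log-concave, and positive for $i<n$ by Theorem \ref{thm:image}. Hence $s_i\geq1$ for $c\leq i\leq n$.

We claim that $s_i\neq1$ for $i>\varrho$. Otherwise $\lambda_{i-1}(E)=1$ for some $E$. The nonzero terms of the log-concave sequence $\lambda_l(E)$ occupy the interval
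$$n-1-\dim\pi(E)\leq l\leq\dim\psi(E).$$
If $i-1$ is the left endpoint, then a general fibre of $E\to\pi(E)$ maps onto a linear space of dimension $i-1$. If not, log-concavity forces the last nonzero term to be $1$, and then $\psi(E)$ is a linear space of dimension at least $i-1$. Both conclusions contradict Lemma \ref{lem:linear}.

Since $n-\varrho=k-1$, adding up these bounds proves the lemma.
\end{proof}

\subsection{$\dim G=n$}
By Theorem \ref{thm:finite}, $M^n=a\deg\phi\geq6$. This number is composite, so it differs from $d$ and the base locus is nonempty. Lemma \ref{lem:segre} gives $d\geq2k+4\geq n+4$, a contradiction.

\subsection{$\dim G=n-1$}
By Theorem \ref{thm:image} this is the only other case, and $n=2k$. A variety of minimal degree and codimension two lies on a quadric of rank at most $4$ \cite{EH}. So $a\geq4$ by Lemma \ref{lem:linear}.

Let $\mu$ be the $L$-degree of a general fibre of $\psi$, so that $s_n=a\mu$. If $\mu\geq2$, then $s_n\geq8$ is composite. Hence $s_n\neq d$ and $c<n$, and Lemma \ref{lem:segre} gives $d\geq n+4$.

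We may therefore assume that $\mu=1$. Then exactly one divisor $E$ dominates $G$. It has $m_E=1$, and $E\to G$ is birational. Let $c'$ be the codimension of $\pi(E)$, and let $\gamma\in\pi(E)$ be general. As $m_E=1$, the terms of the $x_i$ of order at least two along $\pi(E)$ do not affect $\psi|_E$. So the fibre $E_\gamma$ maps into the projectivized image of $dx$ at $\gamma$. By dimension, $\psi(E_\gamma)$ is a linear space $\PP^{c'-1}$.

These linear spaces cover $G$. The preimage in $X$ of a general one has a component of codimension $n-c'$, on which $n-c'+2$ independent sections of $L$ vanish. Lemma \ref{lem:regular} forces $n-c'\geq k$, that is, $c'\leq k$.

Thus $\lambda_{k-1}(E),\dots,\lambda_{n-1}(E)$ is a log-concave sequence of $k+1$ positive integers. It ends with $a\geq4$, and its sum is at most $d$. Such a sequence increases strictly until it reaches its maximum and never increases afterwards. So its terms are bounded below by $1,2,3,4,4,\dots$. For $k\geq3$ this gives $d\geq4k-2\geq n+4$.

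For $k=2$ we have $d\leq7$, and the only possibility is the sequence $(1,2,4)$. Let $\Pi$ be a general member of $|M|$ on the threefold $E$. On this smooth surface,
$$L^2=1,\qquad LM=2,\qquad M^2=4.$$
The Hodge index theorem gives $M\equiv2L$. A general curve $C\in|M|$ on $\Pi$ has genus $3+K_\Pi L$. This is even, because $K_\Pi L\equiv L^2\pmod2$. As $C$ is birational to a nondegenerate quartic in $\PP^3$, its genus is at most one. So $C$ is rational.

Kawamata--Viehweg vanishing now gives $H^1(\O_\Pi)=H^1(\O_E)=0$, and hence $h^0(E,M)=2+h^0(C,M)=7$. Since $E\to G$ is birational, these sections pull back to sections of $L$ on $X$. This contradicts $\dim R_1=6$.

\section{Proof of Theorem \ref{thm:main} and the remaining cases}\label{sec:last}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Item (a) was proved in Section \ref{sec:fano}. If $n$ is odd, then $\phi$ is generically finite by Theorem \ref{thm:image}. So item (b) follows from Theorem \ref{thm:finite}.
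\end{proof}

Horikawa's limits of quintic surfaces \cite{horikawa} have $\deg\phi=2$, so Theorem \ref{thm:finite} fails for $n=2$. The main property that they lack is $\Pic X=\ZZ L$, which we used to make $S$ factorial.

For prime $d\leq17$, Theorem \ref{thm:main} leaves ten pairs $(n,d)$, namely those with $n$ even and $4\leq n\leq d-5$. By Theorems \ref{thm:image} and \ref{thm:finite}, a counterexample in one of these cases would have $\dim G=n-1$. For $d\geq19$, the inequality of Lemma \ref{lem:roots} can be satisfied, for instance by $(d,e,j)=(19,3,3)$. We do not know whether a root of $w$ can then lie outside $\EE$.

\end{document}
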